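# The compressible Euler limit and the slip laws for the Boltzmann equation with a Maxwell wall in an arbitrary smooth domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the hard-sphere Boltzmann equation in a smooth bounded domain of $\mathbb R^3$, not necessarily convex. The wall obeys Maxwell's reflection law, with accommodation coefficient of the order of the Knudsen number $\kappa$, and has its own velocity and temperature. We prove that every smooth compressible Euler flow is, for as long as it stays smooth, the limit of strong nonnegative Boltzmann solutions. The moments of these solutions follow the Navier–Stokes–Fourier expansion with Navier slip and temperature jump, up to $O(\kappa^{3/2})$ in $L^2$.

## 1. The problem and the result

Let $\Omega\subset\mathbb R^3$ be a bounded $C^\infty$ domain. Fix $d\in C^\infty(\overline\Omega)$, positive in $\Omega$ and equal to the distance to $\partial\Omega$ in a thin collar $\{d<2d_0\}$. Put $n=-\nabla d$ and $Rv=v-2(v\cdot n)n$. Let $\pi$ be the projection of the collar onto $\partial\Omega$. Let $\chi=\chi(d)$ be a cutoff equal to $1$ near $\partial\Omega$ and supported in $\{d<d_0\}$. Write $\varepsilon=\sqrt\kappa$, $T=\partial_t+v\cdot\nabla_x$ and $\langle v\rangle=(1+|v|^2)^{1/2}$.

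We study
$$TF=\kappa^{-1}Q(F,F),\qquad Q(F,G)=\tfrac12\iint|v-v_*|\,(F'G'_*+G'F'_*-FG_*-GF_*)\,d\sigma\,dv_*,\tag{1.1}$$
where $v',v'_*=\frac12(v+v_*\pm|v-v_*|\sigma)$ and $\sigma\in\mathbb S^2$. For $x\in\partial\Omega$ and $v\cdot n<0$ we impose Maxwell's law
$$F(v)=(1-\alpha)F(Rv)+\alpha M_wJ(F),\qquad J(F)=\int F\,(v\cdot n)_+dv,\qquad M_w=\frac{e^{-|v-u_w|^2/2\theta_w}}{2\pi\theta_w^2}.\tag{1.2}$$
Here $\alpha=\kappa\lambda$. The functions $\lambda\ge0$, $\theta_w>0$ and $u_w$ are smooth on $[0,\tau]\times\partial\Omega$, and $u_w\cdot n=0$.

For $U=(p,u,\theta)$ and $\rho=p/\theta$, let $M[U]=\rho(2\pi\theta)^{-3/2}e^{-|v-u|^2/2\theta}$. Put $D_t=\partial_t+u\cdot\nabla$ and $\Sigma(u)=\nabla u+\nabla u^T-\frac23(\operatorname{div}u)I$. The Navier–Stokes–Fourier (NSF) system is
$$\begin{aligned}&D_tp/p-D_t\theta/\theta+\operatorname{div}u=0,\\&\rho D_tu+\nabla p=\kappa\operatorname{div}(\mu_1\Sigma(u)),\\&\tfrac52\rho D_t\theta-D_tp=\kappa\operatorname{div}(\mu_2\nabla\theta)+\kappa\mu_1\Sigma(u):\nabla u,\end{aligned}\tag{1.3}$$
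with the hard-sphere coefficients $\mu_i(\theta)>0$ of (2.3). For $\kappa=0$ it is the Euler system. The slip laws are
$$u\cdot n=0,\qquad\mu_1(\Sigma(u)n)_{\tan}=\lambda\,\mathsf s,\qquad\mu_2\partial_n\theta=\lambda\,\mathsf h,\tag{1.4}$$
where
$$\mathsf s=j(u_w-u),\qquad \mathsf h=j\big(2(\theta_w-\theta)+\tfrac12|u-u_w|^2\big),\qquad j=\rho\sqrt{\theta/2\pi}.$$

**Hypothesis.** $U_0\in C^\infty([0,\tau]\times\overline\Omega)$ solves the Euler system, with $p_0,\theta_0>0$. On $\partial\Omega$ we have $u_0\cdot n=0$ and $\theta_w<2\theta_0$.

The last inequality says that $M_w\in L^2(M_0^{-1}dv)$, where $M_0=M[U_0]$. It is not needed if $\lambda\equiv0$.

We use the weights
$$m=M_0+e^{-1/\varepsilon}M_\sharp,\qquad M_\sharp=e^{-|v|^2/2\theta_\sharp},\qquad\theta_\sharp=2\max\theta_0,$$
$$w=\frac{\langle v\rangle^4}{\omega},\qquad\omega=1+\kappa^{-1/4}\zeta,\qquad\zeta=\Big[1+\kappa^{-3/2}\Big(d^2+\frac{(v\cdot n)^2}{\langle v\rangle^2}\Big)\Big]^{-1}.$$
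If $\lambda\equiv0$, we take $\zeta=0$ instead.

**Theorem.** Fix an integer $N\ge2$. There are $\kappa_0,c_0,C>0$ such that the following holds for $0<\kappa\le\kappa_0$.

**(i)** There is a smooth $U^\kappa$ that satisfies (1.4) exactly and (1.3) up to $O(\kappa^N)$ in $L^\infty$. It has the form
$$U^\kappa=U_0+\varepsilon\chi\,\bar U_1(t,\pi x,d/\varepsilon)+O(\kappa),$$
with $\bar U_1$ rapidly decreasing in its last variable.

**(ii)** Let $F_a$ be the approximate solution (4.5) built on $U^\kappa$. Suppose that $F^{\rm in}=F_a(0)+\sqrt m f^{\rm in}\ge0$ and
$$\mathcal I:=\|f^{\rm in}\|_{L^2}+\kappa^{3/2}\|wf^{\rm in}\|_{L^\infty}\le c_0\kappa^{3/2}.$$
Then (1.1)–(1.2) has a solution $F=F_a+\sqrt mf\ge0$ on $[0,\tau]$ with this datum. It is unique among nonnegative solutions bounded by a Gaussian, and
$$\sup_t\|f(t)\|_{L^2}+\kappa^{3/2}\|wf\|_{L^\infty}\le C(\mathcal I+\kappa^{7/4}).\tag{1.5}$$
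The datum $\max(F_a(0),0)$ is admissible, with $\mathcal I=o(\kappa^{3/2})$.

**(iii)** With $G$ the Chapman–Enskog term (2.2),
$$\sup_t\Big\|\frac{F-M_0}{\sqrt m}\Big\|_{L^2}\le C\kappa^{3/4},\qquad\sup_t\Big\|\frac{F-M[U^\kappa]-\kappa G[U^\kappa]}{\sqrt m}\Big\|_{L^2}\le C\kappa^{3/2}.\tag{1.6}$$
If $\mathcal I=o(\kappa^{3/2})$, the mass, momentum and energy densities of $F$ converge uniformly to those of $M_0$. If also $\lambda\equiv0$, then $F\to M_0$ uniformly.

Since $G$ has no mass, momentum or energy, the conserved moments of $F$ and $M[U^\kappa]$ differ by $O(\kappa^{3/2})$ in $L^2$. This resolves both the $O(\kappa)$ viscous correction and the layer produced by (1.4). At any time when $U_0$ itself violates (1.4), we have $\bar U_1\neq0$ by (3.2), so the rate $\kappa^{3/4}$ is sharp.

### Previous results

Without boundaries, the smooth Euler limit is due to Caflisch [C]; see also [GJJ]. For reflecting walls, the best results known to me are the following.

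- Guo, Huang and Wang [GHW] treat specular reflection in a half-space.
- Jiang, Luo and Tang treat diffuse reflection [JLT2] and Maxwell reflection [JLT1], again in a half-space. In [JLT1], $\alpha\sim\sqrt\kappa$ and the wall Maxwellian must match the trace of the Euler solution.
- Huang, Ouyang and Wang [HOW] treat one curved domain, the two-dimensional disk, with specular reflection. Like [GHW], they assume $\max\theta_0<2\min\theta_0$.

For the compressible NSF approximation, Duan and Liu [DL] treat diffuse walls and no-slip conditions near equilibrium. A temperature jump is justified in [DLYZ] for a steady one-dimensional channel. Small accommodation in general domains has been treated in incompressible regimes, for renormalized solutions [MSR, BGP]. For the formal theory see [So].

### What is new

The theorem derives the compressible Euler system and the slip laws (1.4) for a wall that is not matched to the flow. It holds in every smooth bounded three-dimensional domain. The flow need not be small, and the ratio $\max\theta_0/\min\theta_0$ is arbitrary. Even the special case $\lambda\equiv0$ is new; it answers a question left open in [GHW].

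As in [GHW, JLT1, HOW], the data are well prepared. The function $U^\kappa$ solves NSF to arbitrary order, and I do not claim an exact NSF solution. The regime $\alpha\gg\kappa$ is not treated.

### Method

We use the key idea of [GHW]. The solvability conditions of the specular Knudsen problem provide Neumann data for a weak viscous layer, and the remainder is controlled by Guo's $L^2$–$L^\infty$ method [G].

On a curved wall the flat Knudsen layer is too singular to be iterated [WG]. We therefore use it only once, and prove a stability estimate that tolerates the resulting large error. There are three further ingredients.

1. A Korn inequality in space-time gives an $L^4$ bound on the fluid part of the remainder. Gains of integrability of this kind were introduced for the diffusive limit in [EGKM].
2. Any smooth wall is almost flat on the scale of a mean free path. This replaces convexity.
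3. The weight $m$ handles large temperature variations. The weight $\omega$ lets the remainder be larger on almost grazing trajectories, which can hit the wall many times between collisions.

Constants in $\lesssim$ are independent of $\kappa$, which is always small.

## 2. The collision operator

Let $\mathsf M(c)=(2\pi)^{-3/2}e^{-|c|^2/2}$ and $\mathsf Lg=-2\mathsf M^{-1/2}Q(\mathsf M,\mathsf M^{1/2}g)=\nu g-\mathsf Kg$. We use the following classical facts [Gl, Ch. 3].

We have $\nu\approx\langle c\rangle$ and $|\nabla\nu|\lesssim1$. The operator $\mathsf L$ is self-adjoint and commutes with $O(3)$. Its kernel is $\sqrt{\mathsf M}\operatorname{span}(1,c,|c|^2)$, and $\int g\,\mathsf Lg\gtrsim\int\nu g^2$ on the orthogonal complement. With $z=c-c'$ and $\varrho=(|c|^2-|c'|^2)/|z|$, the integral kernel of $\mathsf K$ is
$$\mathsf k=C_1|z|^{-1}e^{-(|z|^2+\varrho^2)/8}-C_2|z|e^{-(|c|^2+|c'|^2)/4}.$$
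Note that $|z|^2+\varrho^2\le2(|c|^2+|c'|^2)$. Hence for $|a|<\frac14$ and $B\ge0$ there is $\delta>0$ with
$$e^{a(|c|^2-|c'|^2)+B|z|}\Big(|\mathsf k|+\frac{|z|}{\langle c\rangle}|\nabla_c\mathsf k|\Big)\lesssim\mathsf k_*:=\frac{e^{-\delta(|z|^2+\varrho^2)}}{|z|},\qquad\int\mathsf k_*\,dc'\lesssim\langle c\rangle^{-1}.\tag{2.1}$$

Call a function *microscopic* if its moments against $1,v,|v|^2$ vanish. For a Maxwellian $M$, put $\mathcal L_M=-2Q(M,\cdot)$. Let $P_M$ be the projection onto $M\operatorname{span}(1,v,|v|^2)$ along the microscopic functions.

For $\frac12<\beta<1$, let $X=M^\beta L^\infty_v$. Then $Q:X\times X\to\langle v\rangle X$ is bounded. By (2.1) and Arzelà–Ascoli, $\nu^{-1}\mathsf K$ is compact on $\mathsf M^{\beta-1/2}L^\infty$. By the Fredholm alternative, $\mathcal L_M$ is an isomorphism between the microscopic subspaces of $X$ and $\langle v\rangle X$. Working in a fixed $X$, we see that $\mathcal L_{M[U]}^{-1}$ depends smoothly on $U$, locally.

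For $M=M[U]$ and $c=(v-u)/\sqrt\theta$, define
$$G[U]=-\mathcal L_M^{-1}(I-P_M)(v\cdot\nabla M)=-\tfrac12\mathcal L_M^{-1}\Big(M\Big[c\cdot\Sigma(u)c+(|c|^2-5)\frac{c\cdot\nabla\theta}{\sqrt\theta}\Big]\Big).\tag{2.2}$$
The transport coefficients are given by
$$\int v\otimes v\,G\,dv=-\mu_1\Sigma(u),\qquad\int\tfrac12|v-u|^2(v-u)\,G\,dv=-\mu_2\nabla\theta.\tag{2.3}$$
System (1.3) is equivalent to $P_MT(M+\kappa G)=0$.

**Convention.** For a function of $v$, $Y=O(a)$ means $|Y|\lesssim aM_0(t,x,v)^\beta$ for some fixed $\beta>\frac12$. We lower $\beta$ finitely many times. This absorbs polynomial factors. For $d_0$ small, it also lets us replace $M_0(t,x)$ by $M[U^\kappa]$ or $M_0$, evaluated at $x$ or at $\pi x$.

## 3. The viscous layer: proof of (i)

Let $\mathcal S$ be the class of smooth functions of $(t,x',y)$, with $x'\in\partial\Omega$ and $y\ge0$, all of whose derivatives decrease rapidly in $y$. We look for
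$$U=U_0+\sum_{k=1}^{2N}\varepsilon^k\big(U_k(t,x)+\chi\bar U_k(t,\pi x,d/\varepsilon)\big),\qquad\bar U_k=(\bar p_k,\ \bar u_k+\bar z_k\nabla d,\ \bar\theta_k)\in\mathcal S,$$
with $\bar u_k$ tangent to $\partial\Omega$. Put $W_k=(\bar u_k,\bar\theta_k)$. For such layers in incompressible flow, see [IS].

**The hierarchy.** Write the residual of (1.3) as the residual of the interior sum plus a difference. Expand the first part in $\varepsilon$. In the difference, put $d=\varepsilon y$ and expand in $\varepsilon$. Each term of the difference contains a layer factor, so its Taylor coefficients lie in $\mathcal S$ and its Taylor remainders are uniform. Where $\chi\ne1$, the layer terms are $O(\varepsilon^\infty)$.

Since $u_0\cdot\nabla d=\varepsilon y\,a(t,x')+O(\varepsilon^2y^2)$, we obtain the following equations. "Known" means determined by the profiles of index less than $k$.

(a) At order $\varepsilon^{k-1}$ in the layer, the first equation and the normal momentum equation prescribe $\partial_y\bar z_k$ and $\partial_y\bar p_k$ as known elements of $\mathcal S$. We integrate from $y=\infty$. For $k=1$ this gives $\bar z_1=\bar p_1=0$, and the other layer equations of order $\varepsilon^0$ hold trivially.

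(b) At order $\varepsilon^k$ in the interior, $U_k$ solves the Euler system linearized at $U_0$, with a known source and with $u_k\cdot n=\bar z_k|_{y=0}$. We take $U_1=0$.

(c) At order $\varepsilon^k$ in the layer, the tangential momentum equation and the temperature equation give
$$\partial_tW_k+\nabla_{u_0}W_k+ay\,\partial_yW_k+\mathsf BW_k-\mathsf D\,\partial_y^2W_k=\mathsf f_k,\qquad\mathsf D=\operatorname{diag}\Big(\frac{\mu_1}{\rho_0}I,\ \frac{2\mu_2}{5\rho_0}\Big).\tag{3.1}$$
Here $\nabla_{u_0}$ is the covariant derivative on $\partial\Omega$, and $a,\mathsf B,\mathsf D$ depend only on $(t,x')$. The source $\mathsf f_k\in\mathcal S$ depends on known profiles and on $U_k,\bar z_k,\bar p_k$. The equation is linear also for $k=1$, because $U_1=0$ and $\bar z_1=\bar p_1=0$.

At order $\varepsilon^{k-1}$, the last two conditions of (1.4) prescribe $\partial_yW_k|_{y=0}$ as a known function. In particular,
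$$\partial_yW_1|_{y=0}=\Big((\Sigma(u)n)_{\tan}-\frac{\lambda\mathsf s}{\mu_1},\ \ \partial_n\theta-\frac{\lambda\mathsf h}{\mu_2}\Big)\Big|_{U=U_0}.\tag{3.2}$$

**Solving the hierarchy.** Extend $U_0$ and the wall data smoothly to $t\in[-1,\tau]$, keeping positivity and tangency. The extension need not solve any equation. Multiply all sources and boundary data in (a)–(c) by a cutoff that vanishes for $t\le-\frac12$ and equals $1$ for $t\ge0$. We solve with zero data in the past, so all compatibility conditions hold.

After lifting its boundary datum, (b) is a symmetrizable hyperbolic system. Its boundary matrix has constant rank on the boundary, and its boundary condition is maximal nonnegative. With smooth coefficients and smooth data vanishing in the past, such a system has a solution that is $C^\infty$ up to the boundary [Gu, Se].

In (c), use Lagrangian coordinates for $u_0$ on $\partial\Omega$, and dilate $y$ by a function of $(t,x')$ to remove $ay\partial_y$. Lift the Neumann datum. What remains is a one-dimensional parabolic Neumann problem, with coefficients independent of $y$ and with $x'$ as a parameter. Energy estimates with weights $\langle y\rangle^l$ bound all $(t,x')$-derivatives by induction; commutators with $\mathsf D\partial_y^2$ are integrated by parts once. The equation then bounds all $y$-derivatives. Hence $W_k\in\mathcal S$.

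On $[0,\tau]$, the resulting $U$ satisfies $u\cdot n=0$ exactly and (1.3) up to $O(\kappa^N)$. The other two conditions of (1.4) hold up to $O(\kappa^N)$ in every $C^l$ norm. We remove this last error by adding $\kappa^N\chi\,d\,\phi_\kappa(t,\pi x)$ to $(u_{\tan},\theta)$, with $\phi_\kappa$ bounded in every $C^l$. This changes the normal derivatives on $\partial\Omega$ but not the boundary values. The result is $U^\kappa$. ∎

From now on $U=U^\kappa$, $M=M[U]$ and $G=G[U]$. Let $e_\varepsilon=\langle d/\varepsilon\rangle^{-1}$, so that $\varepsilon\lesssim e_\varepsilon$ and $\|e_\varepsilon\|_{L^2(\Omega)}\lesssim\kappa^{1/4}$. For first-order derivatives $\partial,\partial'$ in $(t,x)$,
$$|U-U_0|\lesssim\varepsilon,\qquad|\partial(U-U_0)|+\big|\partial\partial'(U-U_0)-\varepsilon^{-1}\chi\,\partial d\,\partial'd\;\partial_y^2\bar U_1\big|\lesssim e_\varepsilon.\tag{3.3}$$

## 4. The approximate kinetic solution

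Write $\operatorname{Res}F=TF-\kappa^{-1}Q(F,F)$ and $\xi=-v\cdot n$. "Even" and "odd" refer to $R$.

### 4.1. A second-order corrector

By (2.2) and (i),
$$\operatorname{Res}(M+\kappa G)=\kappa Z+O(\kappa^2),\qquad Z=(I-P_M)TG-Q(G,G).$$
The function $Z$ is microscopic. It is the sum of a smooth function of $(U,\partial U)$ and a term linear in $\partial^2U$ with coefficients smooth in $U$. Let $Z_0$ be the same expression for $U_0$. Let the index $b$ denote evaluation at $U_0(t,\pi x)$, and let $DM$ be the differential of $U\mapsto M[U]$. By (3.3),
$$Z=Z_0+\varepsilon^{-1}\chi\bar Z+O(e_\varepsilon),\qquad\bar Z=-(I-P_b)\Big(\xi\,\mathcal L_b^{-1}(I-P_b)\big(\xi\,DM_b\,\partial_y^2\bar U_1\big)\Big).$$

Because $\bar z_1=0$, the function $DM_b\,\partial_y^2\bar U_1$ is even. The operators $P_b$ and $\mathcal L_b$ preserve parity, so $\bar Z$ is even. Put $\bar H=-\mathcal L_b^{-1}\bar Z+\bar aM_b$, with the scalar $\bar a(t,x',y)$ chosen so that $\int\xi^2\bar H\,dv=0$. Then $\bar H$ is even and $\xi\bar H$ is microscopic. Define
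$$H=\varepsilon^3\chi\bar H(t,\pi x,d/\varepsilon,v)-\kappa^2(1-e^{-d/\varepsilon})\mathcal L_{M_0}^{-1}Z_0,\qquad F_1=M+\kappa G+H.$$
Then $H=O(\varepsilon^3e_\varepsilon)$, and $H$ is exactly even on $\partial\Omega$. Since $M-M_b=O(\varepsilon\langle d/\varepsilon\rangle)$,
$$\kappa Z+\kappa^{-1}\mathcal L_MH=O(\kappa e_\varepsilon),\qquad TH=\kappa\chi\,\xi\,\partial_y\bar H+O(\varepsilon^3e_\varepsilon).$$
The terms $Q(G,H)$ and $\kappa^{-1}Q(H,H)$ are microscopic and $O(\kappa e_\varepsilon)$. Therefore
$$\operatorname{Res}F_1=\big[\text{a microscopic }O(\kappa e_\varepsilon)\big]+O(\varepsilon^3e_\varepsilon).\tag{4.1}$$

### 4.2. The Knudsen layer

We use the following result of Huang, Jiang and Wang [HJW], also stated in [GHW, §2.3]. The $L^2$ theory is due to Golse, Perthame and Sulem [GPS].

*Let $0<a'<a<\frac14$. Suppose that $|g|\le e^{-a|c|^2}$ on $\{c_3>0\}$ and*
$$\int_{c_3>0}c_3\,(1,c_1,c_2,|c|^2)\,g\sqrt{\mathsf M}\,dc=0.\tag{4.2}$$
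*Then the problem*
$$c_3\partial_\eta k+\mathsf Lk=0\quad(\eta>0),\qquad k(0,c)=k(0,c_1,c_2,-c_3)+g(c)\quad(c_3>0)$$
*has a unique solution with $|k|\le Ce^{-\gamma\eta-a'|c|^2}$. The constants $C,\gamma>0$ do not depend on $g$.*

We need one derivative of $k$.

**Lemma 1.** If also $|\nabla g|\le e^{-a|c|^2}$, then $k$ is locally Lipschitz in $\{\eta>0\}$. After lowering $\gamma$ and $a'$,
$$|\partial_\eta k|+|\nabla_ck|\lesssim\frac{e^{-\gamma\eta-a'|c|^2}}{\eta+|c_3|}.$$

*Proof.* We omit the Gaussian factor, which (2.1) preserves. We take $\gamma$ so small that $\gamma|c_3|\le\nu/2$, and lower it to absorb powers of $\eta$.

Let $q=\mathsf Kk$, extended to $\eta<0$ by $q(\eta,c)=q(-\eta,c_1,c_2,-c_3)$. Integration along characteristics gives
$$k(\eta,c)=\mathbf 1_{c_3>0}\,g\,e^{-\nu\eta/c_3}+\int_0^\infty e^{-\nu s}q(\eta-c_3s,c)\,ds.\tag{4.3}$$
By (2.1), $|q|+|\nabla_cq|\lesssim e^{-\gamma|\eta|}$.

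The equation gives $|c_3\partial_\eta k|\lesssim e^{-\gamma\eta}$. So for $0\le\eta<\eta'$,
$$|k(\eta)-k(\eta')|\lesssim e^{-\gamma\eta}\,|c_3|^{-1/2}(\eta'-\eta)^{1/2}.$$
Since $\int\mathsf k_*|c_3'|^{-1/2}dc'\lesssim1$, the same bound holds for $q$ without the factor $|c_3|^{-1/2}$. Allowing for the jump of $q$ at $0$, we get for $\eta>0$
$$|q(\eta)-q(\eta-c_3s)|\lesssim e^{-\gamma\eta+\gamma|c_3|s}\,(|c_3|s)^{1/2}(1+\eta^{-1/2}).$$
Insert this in
$$c_3\partial_\eta k=q-\nu k=-\mathbf 1_{c_3>0}\,\nu g\,e^{-\nu\eta/c_3}+\int_0^\infty\nu e^{-\nu s}\big(q(\eta)-q(\eta-c_3s)\big)\,ds.$$
We obtain $|\partial_\eta k|\lesssim|c_3|^{-1/2}\eta^{-1/2}e^{-\gamma\eta}$. Hence $|\partial_\eta q|\lesssim|\eta|^{-1/2}e^{-\gamma|\eta|}$ for $\eta\ne0$.

Now differentiate (4.3) in $(\eta,c)$, for $c_3\neq0$. The first term and the jump at $s=\eta/c_3$ contribute at most
$$\frac{C\langle\eta\rangle}{|c_3|}\Big(1+\frac\eta{|c_3|}\Big)e^{-\nu\eta/|c_3|}.$$
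The remaining terms contribute at most
$$Ce^{-\gamma\eta}\int_0^\infty(1+s)e^{-\nu s/2}\big(1+|\eta-c_3s|^{-1/2}\big)ds\lesssim e^{-\gamma\eta}\big(1+(\eta+|c_3|)^{-1/2}\big).$$
Both satisfy the stated bound. Finally, (4.3) is continuous across $c_3=0$ when $\eta>0$. ∎

On $\partial\Omega$ the Maxwellian $M$ is even. By (2.2) and (1.4),
$$G(v)-G(Rv)=\lambda g_1,\qquad g_1=-\mathcal L_M^{-1}\Big(M\,(c\cdot n)\Big[\frac{2c\cdot\mathsf s}{\mu_1}+\frac{(|c|^2-5)\mathsf h}{\mu_2\sqrt\theta}\Big]\Big).$$
Let $\varphi=(1,(v-u)_{\tan},\frac12|v-u|^2)$. By (2.3) and the oddness of $g_1$, and by a Gaussian integration,
$$\int_{v\cdot n<0}|v\cdot n|\,\varphi\,g_1\,dv=(0,\mathsf s,\mathsf h)=\int_{v\cdot n<0}|v\cdot n|\,\varphi\,(jM_w-M)\,dv.$$
So the slip laws are exactly the solvability conditions (4.2).

Express $c$ in a local orthonormal frame whose third vector is $-n$, and put
$$g=(jM_w-M-g_1)/\sqrt{\mathsf M(c)}.$$
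Because $\theta_w<2\theta$, the function $g$ and its first derivatives in $(t,x',c)$ are bounded by $Ce^{-a|c|^2}$ for some $a>0$, uniformly in $\kappa$. For the $c$-derivative of $g_1$, use $\mathsf L^{-1}=\nu^{-1}(I+\mathsf K\mathsf L^{-1})$ and (2.1).

Let $k$ be the corresponding solution, and put $K(t,x',\eta,v)=\sqrt{\mathsf M(c)}\,k(t,x',\rho\eta,c)$. By uniqueness, $K$ does not depend on the frame. It solves
$$\xi\partial_\eta K+\mathcal L_{M(t,x')}K=0,\qquad K(0,v)-K(0,Rv)=jM_w-M-g_1\quad(\xi>0).$$
Lemma 1 and the linearity of $g\mapsto k$ give
$$K,\ \xi\partial_\eta K=O(e^{-\gamma\eta}),\qquad\partial_{t,x'}K=O\Big(\frac{e^{-\gamma\eta}}{\eta+|\xi|}\Big).\tag{4.4}$$

The last bound just fails to be square integrable at $\eta=\xi=0$. We therefore shift the layer slightly:
$$F_a=M+\kappa G+H+K^\kappa,\qquad K^\kappa=\kappa\lambda(t,\pi x)\,\chi\,K(t,\pi x,\eta,v),\qquad\eta=\frac d\kappa+\kappa^2.\tag{4.5}$$

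**Lemma 2.** We have $F_a-M_0=O(\varepsilon)$ and
$$\operatorname{Res}F_a=\operatorname{Res}F_1+O\Big(\mathbf 1_{d<d_0}\frac{\kappa e^{-\gamma\eta}}{\eta+|\xi|}\Big).\tag{4.6}$$
On $\partial\Omega$, for $\xi>0$,
$$(1-\alpha)F_a(Rv)+\alpha M_wJ(F_a)-F_a(v)=\alpha\,O\big(\kappa+\min(1,\kappa^2/\xi)\big).\tag{4.7}$$
If $\lambda\equiv0$, both error terms vanish.

*Proof.* The first claim follows from (3.3). By (4.4), $TK^\kappa$ equals $-\kappa^{-1}\mathcal L_{M(t,\pi x)}K^\kappa$ up to the error in (4.6). Since $F_1-M(t,\pi x)=O(\kappa+d)$,
$$-\kappa^{-1}Q(2F_1+K^\kappa,K^\kappa)=\kappa^{-1}\mathcal L_{M(t,\pi x)}K^\kappa+O(\kappa\langle\eta\rangle e^{-\gamma\eta}).$$
Adding these and lowering $\gamma$ gives (4.6).

On the wall, $M$ and $H$ are even, and $K(\kappa^2)-K(0)=O(\min(1,\kappa^2/|\xi|))$. Thus
$$F_a(v)-F_a(Rv)=\alpha\big[jM_w-M+O(\min(1,\kappa^2/\xi))\big].$$
Also $M_wJ(F_a)-F_a(Rv)=jM_w-M+O(\kappa)$, because $J(M)=j$. These two identities give (4.7). ∎

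## 5. Estimates with the weights $m$ and $w$

Put
$$\Gamma(f,g)=m^{-1/2}Q(\sqrt mf,\sqrt mg),\qquad Lf=-2\Gamma(M_0/\sqrt m,f)=\nu f-\mathcal Kf,\qquad\mathfrak a=\frac{Tm}{2m}.$$
From now on $\nu\approx\langle v\rangle$ is the collision frequency of $M_0$, and $c=(v-u_0)/\sqrt{\theta_0}$. Let $P$ be the orthogonal projection in $L^2_v$ onto $\sqrt m\operatorname{span}(1,v,|v|^2)$, and let $f^\perp=f-Pf$. Single bars with a subscript denote norms in $v$, and $|f|_\nu=|\nu^{1/2}f|_2$.

**Lemma 3.** The following hold uniformly in $(t,x)$.

(a) $|\mathfrak a|\lesssim\min(\langle v\rangle^3,\varepsilon^{-1}\langle v\rangle)$, $\ |Tw|\lesssim\kappa^{-3/4}\langle v\rangle w$, and $|f|_\nu\lesssim|wf|_\infty$.

(b) $P\Gamma=0$, $\ |\nu^{-1/2}\Gamma(f,g)|_2\lesssim|f|_\nu|g|_\nu$, and $|\nu^{-1}w\Gamma(f,g)|_\infty\lesssim|wf|_\infty|wg|_\infty$.

(c) $|w\mathcal K(h/w)|\lesssim\int\mathsf k_*(c,c')|h(v')|\,dv'+\kappa^{1/8}\nu|h|_\infty$.

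(d) For some $c_1>0$, $\int fLf\,dv\ge c_1|f^\perp|_\nu^2-\kappa^2|f|_2^2$. Also $|\nu^{-1/2}Lf|_2\lesssim|f^\perp|_\nu+\kappa|f|_2$.

*Proof.* (a) We have $|\mathfrak a|\lesssim\langle v\rangle^3M_0/m$ and $M_0/m\le\min(1,Ce^{1/\varepsilon-|v|^2/C})$. This gives the first bound. The second follows by differentiating $\zeta$.

Outside the collar, $\zeta\lesssim\kappa^{3/2}$. Inside it, $|n|=1$, and $\sigma\cdot n$ is uniformly distributed on $[-1,1]$. So for all $v_0\in\mathbb R^3$ and $\ell>0$,
$$\ell\int_{\mathbb S^2}\zeta(v_0+\ell\sigma)\,d\sigma\lesssim\kappa^{3/4}(\langle v_0\rangle+\ell).\tag{5.1}$$
Since $(\omega-1)^2\le\kappa^{-1/2}\zeta$, this gives $\int\langle v\rangle^{-7}(\omega-1)^2dv\lesssim\kappa^{1/4}$. The third bound follows.

(b) The identity $P\Gamma=0$ expresses the conservation laws. From $M_0\lesssim M_\sharp$ we get $m'm'_*\lesssim m(v)M_\sharp(v_*)$. So each gain term is bounded by
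$$C\iint|v-v_*|\,M_\sharp(v_*)^{1/2}\,|f'g'_*|\,d\sigma\,dv_*.$$
By Cauchy–Schwarz, its square is at most $C\nu\iint|v-v_*|\,|f'g'_*|^2$. The change of variables $(v,v_*)\leftrightarrow(v',v'_*)$ gives the $L^2$ bound.

For the sup bound, use $\langle v\rangle\le\langle v'\rangle\langle v'_*\rangle$ and $\omega'\omega'_*\le1+3\kappa^{-1/2}(\zeta'+\zeta'_*)$. Then apply (5.1) with $\ell=|v-v_*|/2$.

The loss terms are at most $C\nu\big(|f(v)|\,|g|_2+|g(v)|\,|f|_2\big)$, which satisfies both bounds.

(c) Let $L^0,\mathcal K^0,P^0$ be the operators obtained with $M_0$ in place of $m$. The kernel of $\mathcal K$ is that of $\mathcal K^0$ multiplied by
$$\Big(\frac{(m/M_0)(v')}{(m/M_0)(v)}\Big)^{1/2}\le1+\exp\Big(\frac{1-\theta_0/\theta_\sharp}{4}(|c'|^2-|c|^2)+C|c-c'|\Big).$$
By (2.1), this kernel times $\langle v\rangle^4\langle v'\rangle^{-4}$ is at most $C\mathsf k_*$. It remains to bound $\int\mathsf k_*(\omega(v')-1)\,dv'$. By Cauchy–Schwarz and (5.1) with $v_0=v$, it is at most $C\kappa^{1/8}\langle v\rangle^{1/2}$.

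(d) The factor displayed in (c) tends to $1$ uniformly on bounded sets as $\kappa\to0$. By (2.1) and Schur's test, $\|\mathcal K-\mathcal K^0\|_{L^2\to L^2}\to0$. Also $P-P^0\to0$ as an operator from $L^2$ to $L^2_\nu$. The coercivity of $L^0$ therefore gives $\int f^\perp Lf^\perp\gtrsim|f^\perp|_\nu^2$.

For a collision invariant $\varphi$ we have $Q(M_0,\varphi M_0)=0$, so
$$L(\varphi\sqrt m)=-2\Gamma\big(M_0/\sqrt m,\ \varphi e^{-1/\varepsilon}M_\sharp/\sqrt m\big).$$
Hence $|\nu^{-1/2}LPf|_2\lesssim e^{-1/(2\varepsilon)}|f|_2$. Together with $PL=0$ and (b), this proves (d). ∎

## 6. The linear problem

Let $g_0=(F_a-M_0)/\sqrt m$, so that $|wg_0|_\infty\lesssim\varepsilon$. Let $Bf=m^{-1/2}M_wJ(\sqrt mf)$. The function $m^{-1/2}M_w$ is bounded by a fixed Gaussian, and $m$ and $w$ are even on $\partial\Omega$. Consider
$$\begin{aligned}&Tf+\mathfrak af+\kappa^{-1}Lf-2\kappa^{-1}\Gamma(g_0,f)=S,\qquad f(0)=f^{\rm in},\\&f(v)=(1-\alpha)f(Rv)+\alpha(Bf+r)\qquad(x\in\partial\Omega,\ v\cdot n<0).\end{aligned}\tag{6.1}$$
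We work with bounded functions whose transport derivative is bounded locally in $v$. For these, traces exist, and Green's formula and the chain rule hold [Mi].

Double bars denote norms in all the variables of a function. For $r$, the measure is $dt\,dS_x\,dv$. With $\varpi=1+\kappa^{-1/4}\langle d/\kappa\rangle^{-1}$, define
$$\begin{aligned}\mathcal N_\infty&=\|wf^{\rm in}\|_\infty+\kappa\|\nu^{-1}wS\|_\infty+\|wr\|_\infty,\\\mathcal N&=\|f^{\rm in}\|_2+\|\varpi^{-1}PS\|_2+\kappa^{1/2}\|\nu^{-1/2}S\|_2+\kappa^{3/4}\|\langle v\rangle r\|_2+\kappa^{3/2}\mathcal N_\infty,\\\|f\|_{\mathcal X}&=\sup_t\|f(t)\|_2+\kappa^{1/2}\big\||f|_\nu\big\|_{L^4_{t,x}}+\kappa^{3/2}\|wf\|_\infty.\end{aligned}$$

**Proposition 4.** If $\mathcal N<\infty$, problem (6.1) has a unique solution with $wf\in L^\infty$, and $\|f\|_{\mathcal X}\lesssim\mathcal N$.

### Step 1: existence

The function $h=wf$ must solve
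$$Th+\kappa^{-1}\nu h=\kappa^{-1}\nu q,\qquad h(v)=(1-\alpha)h(Rv)+\alpha g\quad(v\cdot n<0),\tag{6.2}$$
where $\nu q=\mathcal Mh+\kappa wS$, $\ g=w(Bf+r)$, and
$$\mathcal Mh=w\mathcal K(h/w)+2w\Gamma(g_0,h/w)+\kappa(Tw/w-\mathfrak a)h.$$
By Lemma 3 and (5.1),
$$\begin{aligned}|\mathcal Mh|&\lesssim\int\mathsf k_*|h|\,dv'+\kappa^{1/8}\nu\|h\|_\infty,\\|wBf|&\lesssim\int_{v'\cdot n>0}M_\sharp^{1/2}|h|\,dv'+\kappa^{1/8}\|h\|_\infty.\end{aligned}\tag{6.3}$$

First regard $q$ and $g$ as given bounded functions. Then (6.2) has a unique bounded solution, and
$$\|h\|_\infty\le\max(\|h(0)\|_\infty,\|q\|_\infty,\|g\|_\infty).\tag{6.4}$$
To see this, multiply the specular term by $\vartheta<1$. The incoming trace is then the fixed point of a contraction on $L^\infty$, and (6.4) holds. Let $\vartheta\to1$ and take weak-$*$ limits of the solution and its traces. Uniqueness follows from Green's formula for $\langle v\rangle^{-8}h^2$. The same is true with $\kappa^{-1}\nu+\Lambda$ in place of $\kappa^{-1}\nu$, for any $\Lambda\geq0$.

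For the full problem use the unknown $e^{-\Lambda t}h$. We need a fixed point of an affine map on pairs $(q,g)$, whose linear part is
$$(q,g)\mapsto h\mapsto(q',g')=\big((\nu+\kappa\Lambda)^{-1}\mathcal Mh,\ wB(h/w)\big).$$
At an outgoing boundary point, $|h|\le\|q\|_\infty+e^{-\Lambda t_b}\|h\|_\infty$. Here the backward exit time satisfies $t_b\gtrsim v\cdot n/|v|^2$, by the interior ball condition. Given $\delta>0$, take $\kappa$ small and then $\Lambda$ large. By (6.3) and (6.4),
$$\|q'\|_\infty\le\delta(\|q\|_\infty+\|g\|_\infty),\qquad\|g'\|_\infty\le C\|q\|_\infty+\delta\|g\|_\infty,$$
with $C$ independent of $\kappa$ and $\delta$. For small $\delta$ this is a contraction in the norm $2C\|q\|_\infty+\|g\|_\infty$.

### Step 2: the energy estimate

Let
$$E(t)^2=\sup_{s\le t}\|f(s)\|_2^2+\kappa^{-1}\int_0^t\|\nu^{1/2}f^\perp\|_2^2\,ds.$$
In this step, space-time norms are taken over $(0,t)$. The equation and Lemma 3 give
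$$\|\nu^{-1/2}Tf\|_2\lesssim\kappa^{-1/2}(E+\mathcal N).\tag{6.5}$$
For $0\le\ell\le d_0$, apply Green's formula to $(v\cdot n)\langle v\rangle^{-2}f^2$ on $\{d>\ell\}$. With (6.5), it yields
$$\mathrm{Tr}_\ell:=\int_0^t\!\int_{d=\ell}\int\frac{(v\cdot n)^2}{\langle v\rangle^2}f^2\lesssim\kappa^{-1/2}(E+\mathcal N)^2.\tag{6.6}$$
In the collar, equivalence of norms on the range of $P$ gives
$$|Pf|_2^2\lesssim\int\frac{(v\cdot n)^2}{\langle v\rangle^2}f^2\,dv+|f^\perp|_2^2.$$
Multiply by $\kappa^{-1/2}\langle d/\kappa\rangle^{-2}$, integrate, and use (6.6). Since $\varpi\lesssim1$ for $d\ge d_0$, we get
$$\|\varpi Pf\|_2\lesssim E+\mathcal N.\tag{6.7}$$

Now multiply (6.1) by $f$ and integrate. On the incoming boundary,
$$f(v)^2\le f(Rv)^2+3\alpha(Bf)^2+2\alpha|f(Rv)||r|+2\alpha^2r^2.$$
By Cauchy–Schwarz, $J(\sqrt mf)^2\lesssim\int(v\cdot n)^2\langle v\rangle^{-2}f^2dv$. So the net incoming flux of $f^2$ is at most
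$$C\big(\kappa\mathrm{Tr}_0+\kappa\mathrm{Tr}_0^{1/2}\|\langle v\rangle r\|_2+\kappa^2\|\langle v\rangle r\|_2^2\big)\lesssim\kappa^{1/2}(E+\mathcal N)^2+\mathcal N(E+\mathcal N).$$
In the interior, Lemma 3 gives
$$\int|\mathfrak a|f^2dv\lesssim|f|_2^2+\varepsilon^{-1}|f^\perp|_\nu^2,\qquad\kappa^{-1}\Big|\int\Gamma(g_0,f)f\,dv\Big|\lesssim\varepsilon^{-1}\big(|f|_2+|f^\perp|_\nu\big)|f^\perp|_\nu.$$
For the source, write $\int Sf\,dv=\int PS\,Pf\,dv+\int Sf^\perp dv$. By (6.7), it contributes at most $C\mathcal N(E+\mathcal N)$. With Lemma 3(d), we obtain
$$E(t)^2\lesssim\int_0^tE(s)^2ds+\kappa^{1/2}E(t)^2+\mathcal N\big(E(t)+\mathcal N\big).$$
Gronwall's lemma gives
$$E(\tau)\lesssim\mathcal N.\tag{6.8}$$

### Step 3: the sup bound

For large $A$, let
$$V_A(x)=\{v:\ |v|\le A,\ |v\cdot n(x)|+d(x)\ge1/A\},\qquad I_A(t,x)=\int_{V_A(x)}|h|\,dv.$$
If $x\in\partial\Omega$, we keep only outgoing velocities in $V_A(x)$. Let $\|I_A\|_\infty$ be the larger of the essential suprema in the interior and on the boundary.

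For every $\delta>0$ there is $A(\delta)$ such that, for small $\kappa$ and almost everywhere,
$$|q|,\ |g|\le\delta\|h\|_\infty+A\,I_A(t,x)+\mathcal N_\infty.\tag{6.9}$$
This follows from (6.3). For large $|v|$, the quantity $\nu^{-1}\int\mathsf k_*dv'$ is small. For bounded $v$, the kernels in (6.3) are uniformly integrable and tight.

Apply (6.4) and (6.9) with $\delta=\frac12$, and write $A_1=A(\frac12)$:
$$\|h\|_\infty\le2\mathcal N_\infty+2A_1\|I_{A_1}\|_\infty.\tag{6.10}$$

Fix $0<s_0<s_1$. For $v\in V_{A_1}(x)$, let $X(s;x,v)$ be the position on the backward specular trajectory after time $\kappa s$.

*Claim.* For small $\kappa$ and $s\le s_1$, this trajectory has at most one reflection. For $s\in[s_0,s_1]$, the map $v\mapsto X(s;x,v)$ is injective on the reflected velocities and on the unreflected ones, with Jacobian at least $\frac12(\kappa s_0)^3$ in absolute value.

*Proof.* If $d(x)>A_1s_1\kappa$, there is no reflection and $X=x-\kappa sv$. Otherwise $|v\cdot n|\ge1/(2A_1)$. Dilate by $\kappa^{-1}$ around $\pi x$ and choose axes with $e_3=-n$. Then $x$ becomes $\ell e_3$, with $0\le\ell\le A_1s_1$. On bounded sets the wall tends to the plane $\{x_3=0\}$ in $C^2$, uniformly in $x$.

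If $v_3\le-1/(2A_1)$, the backward ray moves away from the wall. If $v$ lies in the convex set $\{|v|\le A_1,\ v_3\ge1/(2A_1)\}$, the ray meets the wall transversally and then moves away from it. Let $s_b(v)$ be the hitting time and $n_b(v)$ the normal there. After the reflection, the dilated position is
$$\ell e_3-sv+2(s-s_b)(v\cdot n_b)n_b.$$
This formula defines a map on the whole convex set. It converges in $C^1$, uniformly in $x$ and $s$, to $v\mapsto(-sv_1,-sv_2,sv_3-\ell)$. The claim follows. ∎

Integrate (6.2) along this trajectory for $0\le s\le\min(s_1,t/\kappa)$. Put $\nu_0=\inf\nu$, and apply (6.9) with a second parameter $\delta_2$ and $A_2=A(\delta_2)$. The single reflection contributes at most $\alpha|g|\lesssim\kappa(\|h\|_\infty+\mathcal N_\infty)$. Thus
$$|h(t,x,v)|\lesssim\mathcal N_\infty+(e^{-\nu_0s_1}+\kappa+\delta_2)\|h\|_\infty+A_1A_2\int_0^{\min(s_1,t/\kappa)}I_{A_2}(t-\kappa s,X(s))\,ds.$$
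Integrate over $V_{A_1}(x)$. For $s<s_0$ use $I_{A_2}\lesssim A_2^3\|h\|_\infty$. For $s\ge s_0$ use Cauchy–Schwarz, the claim, and $\|I_{A_2}(t')\|_{L^2(\Omega)}\le C(A_2)\|f(t')\|_2$. We get
$$\|I_{A_1}\|_\infty\le C'\big(e^{-\nu_0s_1}+\kappa+\delta_2+A_2^4s_0\big)\|h\|_\infty+C'\mathcal N_\infty+C''\kappa^{-3/2}E(\tau).$$
Here $C'$ depends only on $A_1$, and $C''$ does not depend on $\kappa$. Choose $s_1$ large and $\delta_2$ small, then $s_0$ small, and finally $\kappa$ small. With (6.10) and (6.8),
$$\|wf\|_\infty\lesssim\kappa^{-3/2}\mathcal N.\tag{6.11}$$

### Step 4: the $L^4$ bound

For $\mathbf a=(a_0,a',a_4)\in\mathbb R\times\mathbb R^3\times\mathbb R$ depending on $(t,x)$, put
$$\mathcal A\mathbf a=\big(\partial_ta_0,\ \ \partial_ta'+\nabla a_0,\ \ \operatorname{sym}\nabla a'+\partial_ta_4\,I,\ \ \nabla a_4\big).$$
These are the coefficients of the polynomial $T(a_0+a'\cdot v+a_4|v|^2)$. Let $\mathcal Q=(0,\tau)\times\Omega\subset\mathbb R^4$.

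**Lemma 5.** Suppose that $\mathbf a,\mathbf g,\mathbf h\in L^2(\mathcal Q)$ and $\mathcal A\mathbf a=\mathbf g+\operatorname{div}_{t,x}\mathbf h$. Then $\mathbf a=\mathbf a_1+\mathbf a_2$, with
$$\|\mathbf a_1\|_{L^4}\lesssim\|\mathbf a\|_{L^2}+\|\mathbf g\|_{L^2},\qquad\|\mathbf a_2\|_{L^2}\lesssim\|\mathbf h\|_{L^2}.$$

*Proof.* We follow Smith's method [Sm]. Write $\equiv0$ for a derivative of $\mathbf a$ of order $l$ that is a constant linear combination of derivatives of $\mathcal A\mathbf a$ of order $l-1$.

Clearly $\partial_ta_0\equiv0$ and $\nabla a_4\equiv0$. Hence $\partial_t^2a'\equiv0$ and $\nabla\operatorname{sym}\nabla a'\equiv0$, and the latter gives $\nabla^2a'\equiv0$. It follows that $\nabla^3a_0\equiv0$ and $\partial_t^3a_4\equiv0$. So every third derivative of $\mathbf a$ is $\equiv0$.

The domain $\mathcal Q$ is a finite union of open sets $\mathcal Q_i$, each having a compact convex truncated cone $\mathcal C_i$ with $\mathcal Q_i+\mathcal C_i\subset\mathcal Q$. Take $\phi\in C_c^\infty(\operatorname{int}\mathcal C_i)$ with integral $1$. Average Taylor's formula at $z+y$ against $\phi(y)$. For smooth $\mathbf a$ and $z\in\mathcal Q_i$, this gives
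$$\mathbf a(z)=\int k_0(y)\mathbf a(z+y)\,dy+\sum_{|\beta|=3}\int k_\beta(y)\,\partial^\beta\mathbf a(z+y)\,dy,$$
where $k_0\in C_c^\infty(\mathcal C_i)$ and
$$k_\beta(y)=\frac{3(-y)^\beta}{\beta!}\int_0^1\phi(y/s)\,s^{-5}ds.$$
Each $k_\beta$ is supported in $\mathcal C_i$, smooth away from $0$, and homogeneous of degree $-1$ near $0$.

Express $\partial^\beta\mathbf a$ through $\mathcal A\mathbf a$ and integrate by parts twice. The sum becomes $\int k(y)\mathcal A\mathbf a(z+y)\,dy$, where $k$ has the same properties with degree $-3$. Convolution with $k$ maps $L^2(\mathbb R^4)$ to $L^4$, by the Hardy–Littlewood–Sobolev inequality. Convolution with $\nabla k$ is bounded on $L^2$, because $|\hat k(\varsigma)|\lesssim\langle\varsigma\rangle^{-1}$. Extending $\mathbf a,\mathbf g,\mathbf h$ by zero gives the decomposition on $\mathcal Q_i$. Nonsmooth $\mathbf a$ is handled by mollification. ∎

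Write $Pf=(a_0+a'\cdot v+a_4|v|^2)\sqrt m$. Then
$$T(a_0+a'\cdot v+a_4|v|^2)=m^{-1/2}(Tf-\mathfrak af)-T(m^{-1/2}f^\perp).$$
Integrate against fixed polynomials over $\{|v|<1\}$ to extract the coefficients. By (6.5) and (6.8), we get $\mathcal A\mathbf a=\mathbf g+\operatorname{div}\mathbf h$, with
$$\|\mathbf g\|_2\lesssim\kappa^{-1/2}\mathcal N,\qquad\|\mathbf h\|_2\lesssim\kappa^{1/2}\mathcal N.$$
By Lemma 5, Lemma 3(a) and (6.11),
$$|f|_\nu\lesssim|\mathbf a_1|+\min\big(\kappa^{-3/2}\mathcal N,\ |\mathbf a_2|+|f^\perp|_\nu\big).$$
The first term has $L^4$ norm at most $C\kappa^{-1/2}\mathcal N$. The second has $L^4$ norm at most
$$C(\kappa^{-3/2}\mathcal N)^{1/2}(\kappa^{1/2}\mathcal N)^{1/2}=C\kappa^{-1/2}\mathcal N.$$
This completes the proof of Proposition 4. ∎

## 7. Proof of (ii) and (iii)

The function $F=F_a+\sqrt mf$ solves (1.1)–(1.2) exactly when $f$ solves (6.1) with
$$S=S_a+\kappa^{-1}\Gamma(f,f),\qquad S_a=-m^{-1/2}\operatorname{Res}F_a,$$
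and with $\alpha\sqrt m\,r$ equal to the left side of (4.7). If $\lambda\equiv0$, we take $r=0$.

**Size of the errors.** We show that $S_a$ and $r$ contribute $O(\kappa^{7/4})$ to $\mathcal N$.

The part $S'$ of $S_a$ coming from (4.1) satisfies
$$\|S'\|_2\lesssim\kappa^{5/4},\qquad\|PS'\|_2\lesssim\kappa^{7/4},\qquad\|\langle v\rangle^4S'\|_\infty\lesssim\kappa.$$
For the part $S''$ coming from the Knudsen layer, integration of (4.6) in $v$ gives
$$|S''|_2^2\lesssim\kappa^2\eta^{-1}e^{-2\gamma\eta},\qquad|PS''|_2\lesssim\kappa(1+|\log\eta|)e^{-\gamma\eta}.$$
Recall that $\eta=d/\kappa+\kappa^2$ and $\varpi^{-1}\le\kappa^{1/4}\langle\eta\rangle$. Therefore
$$\kappa^{1/2}\|S''\|_2\lesssim\kappa^2|\log\kappa|^{1/2},\qquad\|\varpi^{-1}PS''\|_2\lesssim\kappa^{7/4}.$$
By (4.7), $\|\langle v\rangle r\|_2\lesssim\kappa$.

Finally, $\kappa\langle v\rangle^4|S''|$ and $\langle v\rangle^4|r|$ are bounded on $\{d\le\kappa,\ |\xi|\le\kappa\}$, where $\omega\gtrsim\kappa^{-1/4}$. They are at most $C\kappa$ elsewhere. So they contribute $O(\kappa^{1/4})$ to $\mathcal N_\infty$, as required.

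**Fixed point.** By Lemma 3(b), the source $\kappa^{-1}\Gamma(f,g)$ contributes to $\mathcal N$ at most
$$C\kappa^{-1/2}\big\||f|_\nu\big\|_{L^4}\big\||g|_\nu\big\|_{L^4}+C\kappa^{3/2}\|wf\|_\infty\|wg\|_\infty\lesssim\kappa^{-3/2}\|f\|_{\mathcal X}\|g\|_{\mathcal X}.$$
Let $\Phi(f)$ solve (6.1) with the source $S$ above. Proposition 4 gives
$$\|\Phi(f)\|_{\mathcal X}\le C\big(\mathcal I+\kappa^{7/4}+\kappa^{-3/2}\|f\|_{\mathcal X}^2\big),$$
$$\|\Phi(f)-\Phi(g)\|_{\mathcal X}\le C\kappa^{-3/2}\|f+g\|_{\mathcal X}\|f-g\|_{\mathcal X}.$$
For small $c_0$ and $\kappa_0$, the map $\Phi$ is a contraction on the ball of radius $2C(\mathcal I+\kappa^{7/4})$. Its fixed point satisfies (1.5), and $|F|$ is bounded by a Gaussian.

**Positivity and uniqueness.** We adapt Di Blasio's weighted $L^1$ argument [DB] to the wall. Let $\nu[Y]=4\pi\int|v-v_*|Y_*\,dv_*$. The negative part $Y=F^-$ satisfies
$$\kappa TY\le2Q(F^+,Y)+|F|\,\nu[Y],$$
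and $Y(v)\le(1-\alpha)Y(Rv)+\alpha M_wJ(Y)$ on the incoming boundary.

Let $\psi=b_1+|v|^2+b_2\,v\cdot n(x)$. Choose $b_2>0$ so large that $\int_{v\cdot n<0}\psi M_w|v\cdot n|\,dv\le b_1$. Then choose $b_1$ so large that $\psi\ge\frac12\langle v\rangle^2$.

For outgoing $v$ we have $\psi(v)\ge\max(\psi(Rv),b_1)$. So the net outflow of $\psi Y$ is nonnegative. Moreover, $\psi$ is a collision invariant and $|T\psi|\lesssim\psi$. The Gaussian bound on $F$ then gives
$$\frac d{dt}\iint\psi Y\le C_\kappa\iint\psi Y.$$
Since $Y(0)=0$, we conclude that $F\ge0$.

If $\tilde F\ge0$ is another solution bounded by a Gaussian, then $Y=|F-\tilde F|$ satisfies the same boundary inequality and
$$\kappa TY\le Q(F+\tilde F,Y)+(F+\tilde F)\,\nu[Y].$$
The same argument gives $Y=0$.

**Admissible data.** We have
$$F_a^-\le(\tfrac12M+\kappa G)^-+(\tfrac12M+K^\kappa)^-+|H|.$$
By Section 2, $|G|\lesssim M^{9/10}$. So the first term is supported where $M\lesssim\kappa^{10}$, and it is $O(\kappa^2)$. The second term is at most $|K^\kappa|$ and is supported where $|v|^2\gtrsim|\log\kappa|$. After division by $\sqrt m$, its $L^2$ norm is $o(\kappa^{3/2})$. The third term is $O(\varepsilon^3e_\varepsilon)$. All three are $O(\kappa)$ pointwise. Hence $\max(F_a(0),0)$ has $\mathcal I=o(\kappa^{3/2})$, and (ii) is proved.

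**Convergence.** Uniformly in $t$,
$$\Big\|\frac{H+K^\kappa}{\sqrt m}\Big\|_2\lesssim\kappa^{3/2},\qquad\Big\|\frac{\kappa G}{\sqrt m}\Big\|_2\lesssim\kappa,\qquad\Big\|\frac{M-M_0}{\sqrt m}\Big\|_2\lesssim\kappa^{3/4}.$$
With (1.5), these give (1.6). Also, by (1.5) and Lemma 2,
$$|F-M_0|\lesssim\big(\kappa^{1/4}+\kappa^{-3/2}\mathcal I\big)\,\omega\,\langle v\rangle^{-4}\sqrt m.$$
By (5.1), $\int\omega\sqrt m\,dv\lesssim1$, and $\omega=1$ when $\lambda\equiv0$. The statements on uniform convergence follow. ∎
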